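\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Irreducibles in Finitely Generated Domains]{The Complexity of Irreducibles in Finitely Generated Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a finitely generated integral domain, there are algorithms to recognize the units and the primes. We show that there need not be one to recognize the irreducibles. In fact, there is a single polynomial $F$ such that, in the domain $\Z[X,Y]/\langle F\rangle$, the irreducible elements form a $\Pi^0_1$-complete set and the elements with infinitely many nonassociate divisors form a $\Pi^0_2$-complete set. On the other hand, factorization is computable in every finitely generated domain that has positive characteristic, has dimension at most one, or is integrally closed. It follows that a field contains a finitely generated subring with noncomputable irreducibles exactly when it contains a copy of $\Q(t)$.
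\end{abstract}

\maketitle

\section{Introduction}

Factoring an element into irreducibles is among the oldest computational tasks in algebra. It can be carried out in $\Z$, in $\Z[X_1,\dots,X_n]$, and in the ring of integers of a number field. It has also long been known that there are computable integral domains in which it cannot be carried out. However, those domains are infinitely generated, with a noncomputable set written into their list of generators and relations. The rings that one hands to a computer algebra system are given by finitely many generators and relations, and nearly all of the basic questions about their ideals are decidable. In this paper, we show that factorization is undecidable even in this setting, and that two generators and one relation are enough. We use the following terminology, and refer to \cite{Soare} for computability theory.

\begin{definition}
A \emph{finitely generated domain} is an integral domain of the form $\Z[X_1,\dots,X_n]/I$. Given an integral domain $A$, we write $U(A)$ for its group of units. For nonzero $f\in A$, we let $d_A(f)\in\N\cup\{\infty\}$ be the number of divisors of $f$ in $A$, counted up to associates.
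\end{definition}

Thus $f$ is a unit if and only if $d_A(f)=1$, and $f$ is irreducible if and only if $d_A(f)=2$.

The first negative result in the subject is the computable field $K$ of Fr\"ohlich and Shepherdson \cite{FS} for which the irreducibles of $K[X]$ are not computable. Dzhafarov and Mileti \cite{DM} built a computable UFD whose primes are $\Pi^0_2$-complete in every computable presentation, which is the highest complexity possible. Evron, Mileti, and Ratliff-Crain \cite{EMR} built computable domains in which either one of the set of primes and the set of irreducibles is computable while the other is not. None of these rings is finitely generated. On the positive side, Kronecker's method is generalized in \cite{EMR}, and Pompili and Smertnig \cite{PS} compute all factorizations in Krull domains whose divisors and class groups can be handled effectively. Finite generation by itself already gives a good deal.

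\begin{proposition}\label{p:upper}
Let $A$ be a finitely generated domain. Then $A$ has a computable presentation, and any two are computably isomorphic. The divisibility relation, the set of units, and the set of primes are computable. The set of irreducibles is $\Pi^0_1$, and $\{f: d_A(f)=\infty\}$ is $\Pi^0_2$.
\end{proposition}

\begin{proof}
There are algorithms to decide whether a polynomial belongs to a given ideal of $\Z[X_1,\dots,X_n]$, and whether a given ideal is prime \cite{Seidenberg,GTZ}. These provide the presentation and decide divisibility, invertibility, and primality. An isomorphism between two presentations can be computed from the images of the generators. A nonzero nonunit is irreducible when no pair of nonunits has it as product, which is a $\Pi^0_1$ condition. Finally, $d_A(f)=\infty$ when for every $k$ there exist $k$ pairwise nonassociate divisors of $f$.
\end{proof}

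Our main theorem says that the number of divisors can be controlled in an arbitrary computably enumerable way. For $W\subseteq\N^2$, write $W_n=\{k:(n,k)\in W\}$.

\begin{theorem}\label{t:main}
Let $W\subseteq\N^2$ be computably enumerable. There exist an irreducible polynomial $F\in\Z[X,Y]$ and a computable sequence $f_0,f_1,f_2,\dots$ of nonzero elements of $A=\Z[X,Y]/\langle F\rangle$ such that:
\begin{itemize}
\item $A$ is isomorphic to a subring of $\Q(t)$.
\item $d_A(f_n)=2+2|W_n|$ for all $n\in\N$.
\end{itemize}
The same formula holds in $\Q[X,Y]/\langle F\rangle$.
\end{theorem}

To our knowledge, no finitely generated domain with a noncomputable set of irreducibles was previously known. The theorem shows that both of the bounds in Proposition \ref{p:upper} are attained.

\begin{corollary}\label{c:complete}
There is a domain $A=\Z[X,Y]/\langle F\rangle\subseteq\Q(t)$ such that, in every computable presentation, the set of primes is computable, the set of irreducibles is $\Pi^0_1$-complete, and $\{f:d_A(f)=\infty\}$ is $\Pi^0_2$-complete. In particular, no algorithm factors the nonzero nonunits of $A$ into irreducibles.
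\end{corollary}

\begin{proof}
Take $W$ so that $W_0,W_1,\dots$ is the standard list of all computably enumerable sets. The set $\{n:W_n=\emptyset\}$ is $\Pi^0_1$-complete and $\{n: W_n\text{ is infinite}\}$ is $\Pi^0_2$-complete \cite[Chapter IV]{Soare}. Now apply Theorem \ref{t:main} and Proposition \ref{p:upper}.
\end{proof}

This ring has characteristic zero and Krull dimension two, and it is not integrally closed. Our second theorem shows that none of these features can be improved.

\begin{theorem}\label{t:positive}
Let $A$ be a finitely generated domain. Suppose that $A$ has positive characteristic, or has Krull dimension at most one, or is integrally closed. Then $d_A$ is computable. Hence the set of irreducibles is computable, and there is an algorithm that factors every nonzero nonunit into irreducibles.
\end{theorem}

Here the algorithm may use a finite amount of information about $A$, such as generators for a class group. We make no claim of uniformity in $A$.

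\begin{corollary}
\begin{enumerate}
\item A field $K$ has a finitely generated subring whose set of irreducibles is not computable if and only if $K$ has characteristic zero and is not algebraic over $\Q$.
\item The least number of generators of a domain whose set of irreducibles is not computable is two.
\end{enumerate}
\end{corollary}

\begin{proof}
A field of characteristic zero that is not algebraic over $\Q$ contains a copy of $\Q(t)$, while a finitely generated ring of algebraic numbers has dimension one. A domain with one generator either is $\Z[X]$ or has dimension at most one. Both statements now follow from Corollary \ref{c:complete} and Theorem \ref{t:positive}.
\end{proof}

We now describe the idea behind Theorem \ref{t:main}. Let $B$ be the integral closure of $A$. An element $f\in A$ has only finitely many factorizations $f=gh$ in $B$, up to units. However, such a factorization descends to $A$ only if some $u\in U(B)$ satisfies $gu\in A$ and $hu^{-1}\in A$. Since $U(B)$ is a finitely generated group, this is a question about a tuple of integer exponents. Suppose that $A$ is the ring of a curve with a singular point whose completed local ring is $\Q[[\tau^3,\tau^4]]$, and that $g=\tau^3$ there. If $u=\exp(M\tau-\frac12L\tau^2)$, then
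\[
gu=\tau^3+M\tau^4+\tfrac12(M^2-L)\tau^5+\cdots,
\]
and this lies in $\Q[[\tau^3,\tau^4]]$ exactly when $L=M^2$. As $u$ varies through a suitable group of units, $L$ and $M$ are linear forms in the exponents. So one singular point imposes one quadratic equation. A second kind of singular point imposes $L=2^M$, and with enough of both we can impose any exponential Diophantine equation. Obtaining squares from the Taylor coefficients of powers is an idea used by Dong \cite{Dong} to show that linear equations over $\Z[X^{\pm1}]$ with monomial constraints are undecidable.

Two difficulties remain. First, $f$ has many unwanted divisors in $B$, for instance those that vanish at only some of the singular points. We exclude all of them by gluing two further points of the curve together. Second, forcing the curve into the plane creates additional singular points that we do not control. We therefore fix the plane curve first, and only afterwards localize to create units, which we choose to be trivial at those points. The localization must neither require a third generator nor create more units than we intend, and Hilbert's irreducibility theorem lets us arrange this.

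Sections \ref{s:curve}--\ref{s:verify} carry out this plan. Section \ref{s:positive} is independent of them and proves Theorem \ref{t:positive}.

\section{Turning an Equation into a Singular Point}\label{s:curve}

Fix a computably enumerable $W\subseteq\N^2$. Since we want to count divisors, we use the single-fold form of the Davis--Putnam--Robinson theorem.

\begin{theorem}[Matiyasevich \cite{Mat}; see also \cite{JM}]\label{t:singlefold}
There is a polynomial $P$ with integer coefficients such that, for all $n,k\in\N$, the equation
\[
P(n,k,b_1,\dots,b_e,2^{b_1},\dots,2^{b_e})=0
\]
has exactly one solution $(b_1,\dots,b_e)\in\N^e$ if $(n,k)\in W$, and has none otherwise.
\end{theorem}

We put this into a normal form by the usual device of naming subterms. All linear forms below are homogeneous, and the zero form is allowed.

\begin{lemma}\label{l:system}
There are linear forms $L_1,M_1,\dots,L_m,M_m$ with integer coefficients in variables $z=(z_0,\dots,z_r)$, and a system $\mathcal S$ of $m\ge1$ equations whose $j$th equation is either $L_j=M_j^2$ or $L_j=2^{M_j}$, such that:
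\begin{enumerate}
\item For each $n\in\N$, the system has exactly $|W_n|$ solutions $z\in\Z^{r+1}$ with $z_0=n$.
\item The only common zero of all of the $L_j$ and $M_j$ is $z=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Begin with $z_0$, standing for $n$, and with variables for $k,b_1,\dots,b_e$. For each variable $a$ among $k,b_1,\dots,b_e$, add a variable $a'$ and the equation $a'=2^a$. Over the integers, this forces $a\ge0$. The constant $1$ is named by a variable equal to $2^0$, and a linear equation $L=0$ can be written as $L=0^2$. To name the product of two linear forms $M$ and $M'$, add variables $a_1,a_2,a_3,a_4$ and the equations
\[
a_1=M^2,\qquad a_2=(M')^2,\qquad a_3=(M+M')^2,\qquad 2a_4-a_3+a_1+a_2=0.
\]
After finitely many such steps, the expression in Theorem \ref{t:singlefold} is a linear form, which we set equal to zero. Finally, for each variable $a$ introduced so far, add a variable $a''$ and the equation $a''=a^2$. Each added variable is determined by the earlier ones, which gives (1). Every variable now occurs by itself as one of the forms, which gives (2).
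\end{proof}

Call an index $j\in\{1,\dots,m\}$ \emph{quadratic} or \emph{exponential} according to its equation. We also use the index $0$, which will read the input $n$. It counts as quadratic, although it carries no equation.

Choose a prime number $p_j$ for each $j\in\{0,\dots,m\}$ and a prime number $q_j$ for each exponential $j$, all distinct. Let
\[
\tau_j=p_j-(p_j-1)t\qquad\text{and}\qquad\sigma_j=q_j-(q_j-1)t .
\]
These linear polynomials have distinct roots. They take the value $1$ at $t=1$, and they take distinct prime values at $t=0$. For each $j$, we define a polynomial $\delta_j$, the algebra $R_j=\Q[t]/\langle\delta_j^2\rangle$, and two elements $\xi_j,\eta_j\in R_j$.
\begin{itemize}
\item If $j$ is quadratic, let $\delta_j=\tau_j^3$, so that $R_j=\Q[\tau_j]/\langle\tau_j^6\rangle$. Let $\xi_j=\tau_j^3$ and $\eta_j=\tau_j^4$.
\item If $j$ is exponential, let $\delta_j=\tau_j^2\sigma_j$, so that $R_j=\Q[\tau_j]/\langle\tau_j^4\rangle\times\Q[\sigma_j]/\langle\sigma_j^2\rangle$. Let $\xi_j=(\tau_j^2,0)$ and $\eta_j=(\tau_j^3,\sigma_j)$.
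\end{itemize}
In both cases $\xi_j^2=\xi_j\eta_j=\eta_j^2=0$, so
\[
V_j=\Q+\Q\xi_j+\Q\eta_j
\]
is a subalgebra of $R_j$.

We now build the curve. By the Chinese Remainder Theorem, there is $x\in\Q[t]$ with
\[
x(0)=x(1)=-1\qquad\text{and}\qquad x=j+\xi_j\ \text{ in }R_j\quad(0\le j\le m).
\]
By adding a suitable multiple of $t(t-1)\prod_j\delta_j^2$, we may assume that $x$ is monic and that its degree $\ell$ is an odd prime. Let $\omega_j$ be the largest monic factor of $x-j$ that is coprime to $\delta_j$. The polynomials $t(t-1)$, $\delta_j^2$, and $\omega_j$ are pairwise coprime, because $x$ equals $-1$ at $0$ and $1$ and equals $j$ at the roots of $\delta_j\omega_j$. We may therefore choose $y\in\Q[t]$ with
\[
y(0)=y(1)=0,\qquad y=\eta_j\ \text{ in }R_j,\qquad y\equiv1\pmod{\omega_j}\quad(0\le j\le m).
\]
Comparing orders of vanishing at the roots of $x-j$, we see that
\begin{equation}\label{e:gcd}
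\langle x-j,\,y\rangle=\langle\delta_j\rangle\quad\text{in }\Q[t].
\end{equation}

At the root of $\tau_0$, the polynomial $x$ has order $3$ and $y$ has order $4$, so $y\notin\Q(x)$. Since $[\Q(t):\Q(x)]=\ell$ is prime, it follows that $\Q(x,y)=\Q(t)$. Thus $\Q[t]/\Q[x,y]$ is a finitely generated torsion $\Q[x]$-module, and there is a nonzero $C\in\Q[X]$ with
\[
C(x)\,\Q[t]\subseteq\Q[x,y].
\]
Let $G\in\Q[X,Y]$ be irreducible with $G(x,y)=0$. Since $y\ne0$, we have $G(X,0)\neq0$. Replacing $C$ by a multiple, we may assume that it is divisible by
\[
G(X,0)\,(X+1)\prod_{j=0}^m(X-j)^2 .
\]
Write $c=C(x)=c_0c_1$, where $c_0$ is a product of powers of the $\tau_j$ and $\sigma_j$, and $c_1$ is coprime to all of these. Each $\delta_j^2$ divides $c_0$, and $t(t-1)$ divides $c_1$. The factor $c_1$ accounts for all of the singular points that we do not control.

\begin{proposition}\label{p:membership}
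Let $s\in\Q[X]$ be coprime to $C$, and let
\[
A_\Q=\Q[x,y,1/s(x)]\subseteq B_\Q=\Q[t,1/s(x)].
\]
\begin{enumerate}
\item If $b\in A_\Q$, then $b(0)=b(1)$, and the image of $b$ in $R_j$ lies in $V_j$ for every $j$.
\item If $b\in B_\Q$, if $b\equiv1\pmod{c_1}$, and if the image of $b$ in $R_j$ lies in $V_j$ for every $j$, then $b\in A_\Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $s(x)$ is coprime to $c$, elements of $B_\Q$ can be evaluated at $0$ and $1$, and $B_\Q/\delta_j^2B_\Q=R_j$.

(1) The conclusion holds for $x$ and $y$. It also holds for $1/s(x)$, because a subalgebra of a finite-dimensional algebra contains the inverse of each of its invertible elements.

(2) It suffices to show that $b\in(A_\Q)_\nn$ for each maximal ideal $\nn$ of $A_\Q$. Let $\mm_j$ be the ideal of $A_\Q$ generated by $x-j$ and $y$. By \eqref{e:gcd}, we have $\mm_jB_\Q=\delta_jB_\Q$. Hence $\mm_j$ is proper, and it is maximal with residue field $\Q$. There are two cases.
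\begin{itemize}
\item Suppose that $\nn$ is none of the $\mm_j$. Then every $\delta_j$ is a unit in $(B_\Q)_\nn$, and hence so is $c_0$. Therefore $b-1\in c(B_\Q)_\nn\subseteq(A_\Q)_\nn$.
\item Suppose that $\nn=\mm_j$. Let $J=\delta_j^2B_\Q$, so that $\nn^2\subseteq J$ and $\nn J=\delta_j^3B_\Q$. The quotient $J/\nn J$ has dimension three over $\Q$. In it, the elements $(x-j)^2$, $(x-j)y$, $y^2$ are equal to
\[
\tau_j^6,\ \tau_j^7,\ \tau_j^8\qquad\text{or}\qquad(\tau_j^4,0),\ (\tau_j^5,0),\ (0,\sigma_j^2),
\]
according as $j$ is quadratic or exponential. In either case they form a basis, so $J=\nn^2+\nn J$. As $B_\Q$ is finite over $A_\Q$, Nakayama's Lemma gives $J_\nn=\nn^2(A_\Q)_\nn$. By hypothesis $b\in\Q+\Q x+\Q y+J$, so $b\in(A_\Q)_\nn$.\qedhere
\end{itemize}
\end{proof}

\section{Introducing Units}\label{s:units}

We next choose $s$. In order to stay in the plane, we invert only polynomials in $x$. Thus, to make a given $w\in\Q[t]$ a unit, we must invert some $s_w(x)$ that it divides, and all other factors of $s_w(x)$ become units too. The following lemma ensures that there is only one other factor.

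\begin{lemma}\label{l:hilbert}
Let $\rho\in\Q[t]$ be coprime to $c$. There exist irreducible $w,w^*\in\Q[t]$ and a polynomial $s_w\in\Q[X]$ coprime to $C$ such that
\[
w\equiv\rho\pmod c\qquad\text{and}\qquad s_w(x)=ww^*.
\]
\end{lemma}

\begin{proof}
Let
\[
\Phi(T,T')=\frac{x(T')-x(T)}{T'-T}.
\]
This polynomial is monic of degree $\ell-1$ in $T'$. Its homogeneous part of highest degree is the homogenized $\ell$th cyclotomic polynomial. Hence $\Phi$ is irreducible in $\Q[T,T']$, and so also in $\Q(T)[T']$.

Choose $e$ so that $D=\deg(t^ec)$ is greater than $\deg\rho$ and not divisible by $\ell$. For an indeterminate $\lambda$, let $w_\lambda=\rho+\lambda t^ec$. Since $t\mid c$, the polynomials $\rho$ and $t^ec$ are coprime, so $\Q(\lambda)[T]/\langle w_\lambda(T)\rangle$ is the field $\Q(T)$. It follows that
\[
\Q(\lambda)[T,T']/\langle w_\lambda(T),\Phi(T,T')\rangle
\]
is a field of finite degree over $\Q(\lambda)$. Apply Hilbert's irreducibility theorem \cite[Chapter 9]{Lang} to the minimal polynomial of a primitive element of this field. We obtain a nonzero rational value of $\lambda$ for which the specialized algebra is still a field. Let $w$ be the corresponding $w_\lambda$, and let $\theta$ be a root of $w$. Then $w$ is irreducible of degree $D$, and $\Phi(\theta,T')$ is irreducible over $\Q(\theta)$.

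Let $\beta=x(\theta)$. Over $\Q(\theta)$, the minimal polynomial of $\theta$ over $\Q(\beta)$ is divisible by $T'-\theta$ and divides
\[
x(T')-\beta=(T'-\theta)\,\Phi(\theta,T').
\]
Its degree is therefore $1$ or $\ell$. This degree divides $D$, so it is $1$, and $\Q(\beta)=\Q(\theta)$. Let $s_w$ be the minimal polynomial of $\beta$ over $\Q$. Then
\[
\Q[t]/\langle s_w(x)\rangle\cong\Q(\beta)[T']/\langle x(T')-\beta\rangle
\]
is a product of two fields. Thus $s_w(x)$ is a product of two irreducible polynomials, and we may take one of them to be $w$ because $s_w(x(\theta))=0$. Finally, if $s_w$ divided $C$, then $w$ would divide $c$, whereas $w$ is coprime to $c$.
\end{proof}

By the Chinese Remainder Theorem, the lemma allows us to prescribe an invertible residue of $w$ modulo $c_1$ and an invertible image in each $R_j$. We use it $r+3$ times.

First, we choose polynomials $u_0,\dots,u_r$, one for each variable of $\mathcal S$. Let $L_{ji}$ and $M_{ji}$ be the coefficients of $z_i$ in $L_j$ and $M_j$. We require $u_i\equiv1\pmod{c_1}$ and the following:
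\begin{itemize}
\item In $R_0$, we have $u_0=1+\tau_0$, and $u_i=1$ for $i\ge1$.
\item In $R_j$ for quadratic $j\ge1$, we have $u_i=\exp(M_{ji}\tau_j-\frac12L_{ji}\tau_j^2)$. This makes sense because $\tau_j$ is nilpotent in $R_j$.
\item In $R_j$ for exponential $j$, we have $u_i=((1+\tau_j)^{L_{ji}},\,2^{M_{ji}})$.
\end{itemize}
For $z\in\Z^{r+1}$, write $\bu^z=u_0^{z_0}\cdots u_r^{z_r}$.

Second, we choose polynomials $v$ and $v'$ so that
\[
g=v\,\delta_0^2\prod_{j=1}^m\delta_j\qquad\text{and}\qquad h=v'\prod_{j=1}^m\delta_j^2
\]
satisfy $g\equiv h\equiv1\pmod{c_1}$ and the following:
\begin{itemize}
\item In $R_0$, we have $h=1$.
\item In $R_j$ for quadratic $j\ge1$, we have $g=\tau_j^3$.
\item In $R_j$ for exponential $j$, we have $g=(\tau_j^2,\sigma_j)$.
\end{itemize}
This is possible because the $\delta_j$ are coprime to one another and to $c_1$, and the value required of $g$ in $R_j$ is $\delta_j$ times a unit. Observe that $g=0$ in $R_0$, and that $h=0$ in $R_j$ for $j\ge1$.

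Let $\mathcal U=\{u_0,\dots,u_r,v,v'\}$ and $s=\prod_{w\in\mathcal U}s_w$. From now on, $A_\Q$ and $B_\Q$ are the rings of Proposition \ref{p:membership} for this $s$. Every member of $\mathcal U$ is a unit of $B_\Q$.

\begin{proposition}\label{p:coding}
Let $z\in\Z^{r+1}$.
\begin{enumerate}
\item $g\bu^z\in A_\Q$ if and only if $z$ is a solution of $\mathcal S$.
\item $h\bu^z\in A_\Q$ if and only if $z_0=0$.
\item $\bu^z\in A_\Q$ if and only if $z=0$.
\item $gh\bu^z\in A_\Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
All four elements are congruent to $1$ modulo $c_1$. By Proposition \ref{p:membership}, each lies in $A_\Q$ exactly when its image lies in $V_j$ for every $j$. For $j\ge1$, abbreviate $L_j(z)$ and $M_j(z)$ to $L$ and $M$.

(1) The image in $R_0$ is zero. For quadratic $j\ge1$, the image is
\[
\tau_j^3\exp(M\tau_j-\tfrac12L\tau_j^2)=\tau_j^3+M\tau_j^4+\tfrac12(M^2-L)\tau_j^5,
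\]
which is in $V_j$ if and only if $L=M^2$. For exponential $j$, the image is $(\tau_j^2+L\tau_j^3,\,2^M\sigma_j)$. Since
\[
V_j=\{(\alpha_0+\alpha_1\tau_j^2+\alpha_2\tau_j^3,\ \alpha_0+\alpha_2\sigma_j):\alpha_0,\alpha_1,\alpha_2\in\Q\},
\]
this is in $V_j$ if and only if $L=2^M$.

(2) The image in $R_j$ is zero for $j\ge1$. The image in $R_0$ is $(1+\tau_0)^{z_0}=1+z_0\tau_0+\cdots$, which is in $V_0$ if and only if $z_0=0$.

(3) Suppose that $\bu^z\in A_\Q$. For quadratic $j\ge1$, the coefficients of $\tau_j$ and $\tau_j^2$ vanish, so $M=L=0$. For exponential $j$, the coefficient of $\tau_j$ vanishes and the two constant terms agree, so $L=0$ and $2^M=1$. Hence all of the forms vanish at $z$, and $z=0$ by Lemma \ref{l:system}.

(4) The image in every $R_j$ is zero.
\end{proof}

\section{Construction and Verification}\label{s:verify}

It remains to pass from $\Q$ to $\Z$ and to determine the divisors. For an integer $N\ge1$, let $\Lambda=\Z[1/N]$, and define
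\[
A=\Lambda[x,y,1/s(x)]\qquad\text{and}\qquad B=\Lambda[t,1/s(x)].
\]

\begin{proposition}\label{p:descent}
We can choose $N$ so that $A\subseteq B$ and the following hold.
\begin{enumerate}
\item $B$ is a UFD containing $g$ and $h$, in which each $\tau_j$ and $\sigma_j$ is prime.
\item $U(B)$ is generated by $U(A)$ and $\mathcal U$.
\item $A=B\cap A_\Q$.
\item There is an irreducible $F\in\Z[X,Y]$ with $A\cong\Z[X,Y]/\langle F\rangle$ and $A_\Q\cong\Q[X,Y]/\langle F\rangle$.
\end{enumerate}
\end{proposition}

\begin{proof}
We impose finitely many conditions on $N$, each of which is preserved when $N$ is replaced by a multiple. First, we require that $x$, $y$, $C$, the $\tau_j$ and $\sigma_j$, and the polynomials $w,w^*,s_w$ for $w\in\mathcal U$ all have coefficients in $\Lambda$ and leading coefficients in $U(\Lambda)$.

(1) The ring $B$ is a localization of the UFD $\Lambda[t]$. The $\tau_j$ and $\sigma_j$ are primes of $\Lambda[t]$ that do not divide $s(x)$.

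(2) The prime factors of $s(x)$ in $\Lambda[t]$ are the $w$ and $w^*$ for $w\in\mathcal U$. These generate $U(B)$ together with $U(\Lambda)$. Moreover, $w^*=s_w(x)/w$ and $s_w(x)\in U(A)$.

(3) We may require that $ct^i\in\Lambda[x,y]$ for $0\le i<\ell$. Since $x$ is monic of degree $\ell$, this gives $c\Lambda[t]\subseteq\Lambda[x,y]$. Thus $\Lambda[t]/\Lambda[x,y]$ is a finitely generated $\Lambda$-module. After inverting finitely many more primes, we may assume that it is torsion-free. Its localization $B/A$ is then torsion-free over $\Lambda$ as well. Every element of $A_\Q$ has a nonzero integer multiple in $A$, so $B\cap A_\Q=A$.

(4) Let $y_1=y/s(x)$. From $G(x,s(x)y_1)=0$ we obtain $G(x,0)\in s(x)\Q[x,y_1]$. Now $G(X,0)$ divides $C$, so it is coprime to $s$. Hence $1\in s(x)\Q[x,y_1]$, and we may require that $1/s(x)\in\Lambda[x,y_1]$. This gives $A=\Lambda[x,y_1]$.

To dispose of the generator $1/N$, fix a nonzero $E\in\Z[X,Y]$ with $E(x,y_1)=0$, and fix integers $a,b$ such that $e=E(a,b)\ne0$. We require that $e\mid N$, and let
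\[
x'=\frac{x-a}{eN}\qquad\text{and}\qquad y'=\frac{y_1-b}{eN}.
\]
Both are in $A$. For some $E'\in\Z[X,Y]$, we have
\[
0=E(a+eNx',\,b+eNy')=e+eN\,E'(x',y').
\]
Therefore $1/N=-E'(x',y')$, and it follows that $A=\Z[x',y']$. The kernel of the resulting surjection $\Z[X,Y]\to A$ is a prime ideal that meets $\Z$ trivially. It has height one, since the field of fractions of $A$ has transcendence degree one over $\Q$. It is thus generated by an irreducible $F$. Tensoring with $\Q$ gives the statement about $A_\Q$.
\end{proof}

Fix such an $N$. By (3), Proposition \ref{p:coding} holds with $A$ in place of $A_\Q$. In particular,
\[
f_n=gh\,u_0^n
\]
belongs to $A$ for every $n\in\N$. This sequence is computable, because we can find each $f_n$ by searching through $A$ and comparing rational functions. The next lemma is where we use the gluing of $t=0$ to $t=1$.

\begin{lemma}\label{l:shape}
Every divisor of $f_n$ in $A$ is an associate in $A$ of some $g^ah^b\bu^z$ with $a,b\in\{0,1\}$ and $z\in\Z^{r+1}$.
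\end{lemma}

\begin{proof}
Let $f'$ divide $f_n$ in $A$. In the UFD $B$, the element $f_n$ is a unit times a product of powers of the primes $\tau_j$ and $\sigma_j$, and so the same is true of $f'$. By Proposition \ref{p:descent}(2), the unit in question has the form $\varepsilon v^a(v')^b\bu^z$ with $\varepsilon\in U(A)$ and $a,b\in\Z$. Expressing $v$ and $v'$ in terms of $g$ and $h$, we obtain
\[
f'=\varepsilon\,\pi\,g^ah^b\bu^z,
\]
where $\pi$ is a product of integer powers of the $\tau_j$ and $\sigma_j$.

Each of these factors is finite and nonzero at $0$ and $1$, so we may apply the homomorphism $\chi(\varphi)=\varphi(0)/\varphi(1)$. We have $\chi(f')=\chi(\varepsilon)=1$ by Proposition \ref{p:membership}(1). We also have $\chi(g)=\chi(h)=\chi(u_i)=1$, since $t(t-1)$ divides $c_1$. Hence $\chi(\pi)=1$. But the numbers $\chi(\tau_j)=p_j$ and $\chi(\sigma_j)=q_j$ are distinct primes, so $\pi=1$.

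At any root of any $\delta_j$, the order of $f'$ is between $0$ and the order of $f_n$. At the root of $\tau_0$, this says that $0\le a\le1$. At the root of $\tau_1$, it says that $0\le a+2b\le3$. Therefore $a,b\in\{0,1\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Lemma \ref{l:shape}, we must determine when both $g^ah^b\bu^z$ and its cofactor $g^{1-a}h^{1-b}u_0^n\bu^{-z}$ lie in $A$. We apply Proposition \ref{p:coding} in each case.
\begin{itemize}
\item If $(a,b)=(0,0)$, this happens only for $z=0$, which gives the divisor $1$.
\item If $(a,b)=(1,1)$, this happens only for $z=(n,0,\dots,0)$, which gives the divisor $f_n$.
\item If $(a,b)=(1,0)$, then $g\bu^z\in A$ exactly when $z$ solves $\mathcal S$, and $hu_0^n\bu^{-z}\in A$ exactly when $z_0=n$. By Lemma \ref{l:system}, there are $|W_n|$ such $z$.
\item If $(a,b)=(0,1)$, the divisors are the cofactors of those in the previous case, so there are again $|W_n|$ values of $z$.
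\end{itemize}
Divisors with different pairs $(a,b)$ are not associates, since their orders differ at the root of $\tau_0$ or of $\tau_1$. Divisors with the same pair and different $z$ are not associates, by Proposition \ref{p:coding}(3). Hence $d_A(f_n)=2+2|W_n|$.

By Proposition \ref{p:descent}(4), the ring $A\subseteq\Q(t)$ has the required form. Parts (1) and (2) of that proposition also hold with $\Q$ in place of $\Lambda$, by the same proofs. Consequently, Lemma \ref{l:shape} and the count above apply to $A_\Q$ as well.
\end{proof}

\section{Counting Divisors Effectively}\label{s:positive}

We turn to Theorem \ref{t:positive}. In this section, $A$ is an arbitrary finitely generated domain and $B$ is its integral closure in its field of fractions. We use the following known facts.
\begin{itemize}
\item $B$ is a finite $A$-module, and hence a finitely generated domain \cite[Chapter 2]{Lang}.
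\item The group $U(B)$ and the divisor class group of $B$ are finitely generated \cite{Roquette}; see also \cite[Chapter 2]{Lang} and \cite{Kahn}.
\item Quotients and minimal primes of ideals in a finitely generated ring can be computed \cite{Seidenberg,GTZ}.
\end{itemize}
Since $B$ is integral over $A$, we have $U(A)=A\cap U(B)$. Fix a nonzero $c\in A$ with $cB\subseteq A$. We can decide whether a given $b\in B$ lies in $A$ by checking whether $c$ divides $cb$ in $A$.

The first step is the usual class group argument; compare \cite{PS}.

\begin{lemma}\label{l:normal}
Given a nonzero $f\in B$, we can compute a finite list containing exactly one representative of each associate class of divisors of $f$ in $B$.
\end{lemma}

\begin{proof}
For a height one prime $\pp$, an element $b\in B$ has order at least $k$ along $\pp$ if and only if $(\pp^k:b)\not\subseteq\pp$. Thus we can compute the Weil divisor $\dv(b)$ of any nonzero element or fraction $b$. The classes that we want correspond to the principal Weil divisors $D$ with $0\le D\le\dv(f)$, and there are finitely many candidates for $D$.

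Fix height one primes $\qq_1,\dots,\qq_e$ that generate the class group, and fix generators for the subgroup of $\Z^e$ consisting of the relations among them. Given $D$, search for a fraction $\gamma$ such that $D-\dv(\gamma)$ has the form $\sum n_i\qq_i$. Then $D$ is principal if and only if $(n_1,\dots,n_e)$ is a relation. When it is, search for an element of $B$ with divisor $D$.
\end{proof}

Fix $u_1,\dots,u_r$ that generate $U(B)$ as a monoid, and fix generators for the group $H=\{z\in\Z^r:\bu^z\in U(A)\}$. Let $f\in A$ be nonzero. For each $g$ in the list of Lemma \ref{l:normal}, let
\[
Z_g=\{z\in\N^r: g\bu^z\in A\text{ and }(f/g)\bu^{-z}\in A\}.
\]
The divisors of $f$ in $A$ are the elements $g\bu^z$ with $z\in Z_g$. Two of these are associates in $A$ exactly when they have the same $g$ and their exponents are congruent modulo $H$. Therefore
\begin{equation}\label{e:count}
d_A(f)=\sum_g|Z_g/H|,
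\end{equation}
where $Z_g/H$ is the set of cosets of $H$ that meet $Z_g$.

In positive characteristic, we show that $Z_g$ is recognized by a finite automaton. Recall that a subset of $\N^r$ is \emph{$p$-automatic} if a finite automaton decides membership in it by reading the base $p$ digits of all coordinates in parallel. The next lemma is a special case of a theorem of Adamczewski and Bell \cite{AB}, which extends work of Derksen \cite{Derksen}. We include the short argument for this case.

\begin{lemma}\label{l:automaton}
Let $K=\Fp(X_1,\dots,X_e)$ and $T=(T_1,\dots,T_r)$. Given $P,D\in\Fp[X,T]$ with $D(X,0)\ne0$, we can compute an automaton that recognizes the set of $z\in\N^r$ for which $T^z$ has coefficient zero in $P/D\in K[[T]]$.
\end{lemma}

\begin{proof}
Let $\alpha$ range over $\{0,\dots,p-1\}^e$ and $\beta$ over $\{0,\dots,p-1\}^r$. The monomials $X^\alpha$ form a basis of $K$ over $K^p$, so each $\Psi\in K[[T]]$ can be written uniquely as
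\[
\Psi=\sum_{\alpha,\beta}X^\alpha T^\beta(\Theta_{\alpha,\beta}\Psi)^p .
\]
The coefficient of $T^{pz+\beta}$ in $\Psi$ vanishes if and only if the coefficient of $T^z$ in $\Theta_{\alpha,\beta}\Psi$ vanishes for every $\alpha$.

Let $\Delta$ bound the total degrees of $P$ and $D$, and let $\Omega$ be the finite set of all $P'/D$ with $P'\in\Fp[X,T]$ of total degree at most $\Delta$. We have
\[
\Theta_{\alpha,\beta}(P'/D)=\Theta_{\alpha,\beta}(P'D^{p-1})/D,
\]
and the numerator on the right is a polynomial of degree at most $p\Delta/p=\Delta$. Thus each $\Theta_{\alpha,\beta}$ maps $\Omega$ to itself. Take the subsets of $\Omega$ as states, starting from $\{P/D\}$. On reading the digit $\beta$, least significant first, move from $\Sigma$ to the set of all $\Theta_{\alpha,\beta}\Psi$ with $\Psi\in\Sigma$ and $\alpha$ arbitrary. A state is accepting if all of its members have constant term zero.
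\end{proof}

\begin{proposition}\label{p:automatic}
If $A$ has characteristic $p>0$, then each $Z_g$ is $p$-automatic, and we can compute an automaton for it from $f$ and $g$.
\end{proposition}

\begin{proof}
Take a primary decomposition $0=\bigcap_\pp Q_\pp$ in the finite $A$-module $B/A$, where $Q_\pp$ is $\pp$-primary. Choose $k$ with $\pp^k(B/A)\subseteq Q_\pp$ for each of these finitely many $\pp$. An element of $B/A$ that vanishes in $(B/A)_\pp/\pp^k(B/A)_\pp$ lies in $Q_\pp$. Hence, if we let $E_\pp=B_\pp/\pp^kB_\pp$ and let $V_\pp$ be the image of $A_\pp$ in $E_\pp$, then an element $b\in B$ lies in $A$ if and only if its image lies in $V_\pp$ for every one of these $\pp$.

Fix $\pp$, and choose elements of $A$ whose residues form a transcendence basis of the residue field of $\pp$ over $\Fp$. They generate a rational function field $K\subseteq A_\pp$. The algebra $E_\pp$ is finite-dimensional over $K$, and $V_\pp$ is a subspace. Fix a basis of $E_\pp$, its multiplication table, the images of finitely many ring generators of $B$, and finitely many $K$-linear functionals $\lambda$ whose common kernel is $V_\pp$. This is a finite amount of data, and it depends only on $A$.

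For each $\lambda$, we have
\[
\sum_{z\in\N^r}\lambda(g\bu^z)\,T^z=\lambda\Bigl(g\prod_{i=1}^r(1-u_iT_i)^{-1}\Bigr).
\]
By Cramer's rule, we can compute this series as a fraction of the kind considered in Lemma \ref{l:automaton}. The same is true with $f/g$ in place of $g$ and $u_i^{-1}$ in place of $u_i$. Thus $Z_g$ is the intersection of finitely many sets for which we can compute automata.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:positive}]
Suppose first that $U(A)$ has finite index in $U(B)$. Fix representatives in $\N^r$ for the finitely many cosets of $H$. Membership in $Z_g$ is decidable and depends only on the coset, so \eqref{e:count} computes $d_A(f)$. This covers the case $A=B$. It also covers dimension at most one. Indeed, $B/cB$ is then zero or a finitely generated ring of dimension zero, so it is finite. The units of $B$ that are congruent to $1$ modulo $c$ thus have finite index, and they all lie in $U(A)$.

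Now suppose that $A$ has characteristic $p>0$. Consider the set of those $z\in Z_g$ that are lexicographically least among the members of $Z_g$ in their coset of $H$. This set has cardinality $|Z_g/H|$, and it is first-order definable in $(\N,+)$ from $Z_g$. The $p$-automatic relations include the graph of addition and are effectively closed under first-order definitions, and one can compute the cardinality of a $p$-automatic set from an automaton (see \cite{BHMV}). By Proposition \ref{p:automatic} and \eqref{e:count}, we can compute $d_A(f)$.

Finally, to factor a nonzero nonunit $f$, check whether $d_A(f)=2$. If not, search for two nonunits with product $f$ and repeat with each of them. This process terminates because $A$ is Noetherian.
\end{proof}

\end{document}
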